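\documentclass[a4paper,12pt]{amsart}
\usepackage[margin=2.7cm]{geometry}
\usepackage{amsmath,amsthm,amssymb,mathrsfs}
\usepackage[T1]{fontenc}
\usepackage[shortlabels]{enumitem}
\usepackage[colorlinks=true]{hyperref}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\TT}{\mathbb{T}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\fB}{\mathfrak{B}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\III}{\mathit{III}}
\newcommand{\pH}{{}^p\!H}
\newcommand{\pD}{{}^p\!D}
\DeclareMathOperator{\im}{im}
\DeclareMathOperator{\coker}{coker}
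\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\Nm}{Nm}
\DeclareMathOperator{\Spec}{Spec}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{conjecture*}{Conjecture}
\newtheorem*{mainA}{Theorem \ref{main}}
\newtheorem*{mainB}{Theorem \ref{thm:purity}}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title{Excellent unfoldings of map germs of any corank}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that an unfolding with constant image Milnor number of an unstable germ $(\CC^n,S)\to(\CC^{n+1},0)$ is excellent in the sense of Gaffney, for every corank and every $n\leq12$. This is Houston's conjecture, previously proved in corank one, in twelve of the fourteen nice dimensions. We show that the multiple point spaces carry perverse sheaves supported on each stable type, and that a stable type with smooth closure has a boundary of codimension one. The latter fails for $n=14$, and the cases $n=13,14$ of the conjecture are left open.
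\end{abstract}

\maketitle

\section{Introduction}

We study families of holomorphic germs $f_t:(\CC^n,S)\to(\CC^{n+1},0)$ with isolated instability. More precisely, we ask whether a stable singularity of dimension zero, such as a cross-cap or a triple point of a surface, can leave the origin with no loss of vanishing homology. Our reference for singularities of mappings is \cite{MN}.

A family where neither instabilities nor such points leave the origin is called \textsl{excellent} (see Definition~\ref{def:excellent}). The notion is due to Gaffney \cite{Gaf}, and it is the hypothesis under which he characterizes Whitney equisingularity by polar multiplicities. To verify it directly, one has to control one invariant for each stable type of dimension zero. Houston \cite{Hou10} conjectured that Mond's \textsl{image Milnor number} $\mu_I$ \cite{Mon} does this alone.

\begin{conjecture*}
If $f_0$ is unstable and $\mu_I(f_t)$ is constant, then the family is excellent.
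\end{conjecture*}

Houston worked with germs of corank one, but the statement makes sense for all germs in Mather's nice dimensions, i.e., for $n\leq14$. Our main result is the following.

\begin{mainA}
The conjecture holds for multigerms of any corank if $n\leq12$.
\end{mainA}

We do not settle $n=13,14$. The bound comes from a result on stable maps, which is false for the strata that appear when $n=14$ (see Example~\ref{ex:14}).

\begin{mainB}
Consider a stratum of codimension at most $13$ in the target of a stable map from $\CC^N$ to $\CC^{N+1}$. If its closure $Z$ is smooth, then its boundary has pure codimension one in $Z$ or is empty.
\end{mainB}

For $n=1$, the conjecture follows from the non-splitting theorem for hypersurface singularities of Gabrielov, Lazzeri and L\^e (see \cite{Le}). For $n=2$ the double point locus is a plane curve, and equisingularity in any corank was related to its Milnor number by Fern\'andez de Bobadilla and Pe Pereira \cite{FP}. In higher dimensions, Houston gave partial results in corank one \cite{Hou10}, and Gim\'enez Conejero and Nu\~no-Ballesteros proved the conjecture in corank one \cite{GN1}. These authors also showed, in any corank, that $\mu_I$ is conservative \cite{GN1} and that it vanishes only for stable germs \cite{GN2}. We use both facts. We know of no earlier proof of the conjecture in corank at least two for any $n\geq3$.

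In corank one, the multiple point spaces and their intersections with the diagonals are isolated complete intersection singularities, and they account for all the stable types. Neither fact survives in higher corank. We work instead with perverse sheaves, because the absence of vanishing cycles passes to subquotients, and we find a subquotient for each stable type. This forces a stable type that leaves the origin to have smooth closure, and then forbids boundary divisors in that closure.

\subsection{Structure of the article}
Section~\ref{sec:prelim} fixes the notation and recalls Mather's list of stable germs. In Section~\ref{sec:vanishing} we deduce from the constancy of $\mu_I$ a vanishing statement for the multiple point spaces, with twisted coefficients.

The subquotients are constructed in Section~\ref{sec:sheaves}, by means of the variety of finite algebras. Section~\ref{sec:boundary} studies the boundary of a stratum with smooth closure.

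Section~\ref{sec:main} contains the proof of Theorem~\ref{main}, and Section~\ref{sec:last} an application and the example for $n=14$.

\section{Preliminaries}\label{sec:prelim}

\subsection{The image Milnor number}
Let $f:(\CC^n,S)\to(\CC^{n+1},0)$ be $\mathscr A$-finite, $n\leq14$, and let $F(x,t)=(f_t(x),t)$ be a one-parameter unfolding. We take a finite representative $F:U_1\to V_1=V_0\times T$, with $V_0$ a Milnor ball and $T$ a small disc. We write $X$ and $X_t$ for the images of $F$ and $f_t$, and we call $\{0\}\times T$ the \textit{axis}. If $f_t$ is stable for $t\neq0$, then $\mu_I(f)=\beta_n(X_t)$ by definition.

\begin{theorem}[see {\cite[Section 2]{GN1}} and {\cite[Section 2]{GN2}}]\label{thm:known}
In these conditions:
\begin{enumerate}[(i)]
\item $X_t$ has the homotopy type of a wedge of $n$-spheres, and
\[\mu_I(f)=\beta_n(X_t)+\sum_{y\in X_t}\mu_I(f_t;y);\]
\item $\mu_I(f)=0$ if, and only if, $f$ is stable.
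\end{enumerate}
\end{theorem}

\begin{definition}\label{def:excellent}
Assume that $F$ is \textit{origin-preserving}, i.e., $f_t(S)=\{0\}$. It is \textit{good} if it has a representative such that, for all $t$, $f_t^{-1}(0)=S$ and $f_t$ is stable over $V_0\setminus\{0\}$. It is \textit{excellent} if, in addition, $f_t$ has no \textit{$0$-stable} singularities (stable germs whose isosingular locus is a point) over $V_0\setminus\{0\}$.
\end{definition}

\subsection{Stable maps}\label{sec:stable}
Let $\Phi:U\to V$ be a finite and locally stable map between open subsets of $\CC^N$ and $\CC^{N+1}$. The \textit{type} of $y\in V$ is the isomorphism class of the algebra of the fiber over $y$, and $\delta(y)$ is the dimension of this algebra. It is a product of local algebras $Q_1,\dots,Q_r$, one for each preimage. We denote by $c(Q_i)$ the codimension of the contact class of $Q_i$.

The points of a given type form a submanifold of codimension $\sum(c(Q_i)+1)$, whose connected components are the \textit{strata}. Near $y$, the target is a product
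\begin{equation}\label{eq:product}
V^{(1)}\times\dots\times V^{(r)}\times\CC^a,
\end{equation}
and the $i$-th branch of $\Phi$ is the product of the \textit{prototype} of $Q_i$ (the minimal stable germ with that algebra, with target $V^{(i)}$) and the identity of the other factors.

By Mather's classification \cite{Mat}, there are $32$ local algebras with $c\leq14$, and the points of $U$ with any other algebra form a set of codimension at least $15$; see \cite[Figure 2]{Rim25} and \cite[Section 2]{KR}. They are given in Table~\ref{tab:mather} by germs of rank zero.

\begin{table}[ht]
\begin{tabular}{l|l|c|c|c|c}
$Q$&Germ&$c$&$\delta$&$\kappa$&$\sigma$\\\hline
$A_k$&$(x^{k+1},0)$&$2k$&$k+1$&$k\alpha+\eta$&$(k+1)\eta$\\
$I_{a,b}$&$(xy,x^a+y^b,0)$&$2a+2b-1$&$a+b$&$ab\tau+\eta$&$(a+b)\eta$\\
$\III_{a,b}$&$(x^a,xy,y^b)$&$2a+2b-2$&$a+b-1$&$a\alpha+b\beta$&$ab(\alpha+\beta)$\\
$B_1$&$(x^2,xy^2,y^3)$&$11$&$5$&$2\alpha+4\beta$&$6(\alpha+2\beta)$\\
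$B_2$&$(x^2,y^3,0)$&$12$&$6$&$\alpha+2\beta+\eta$&$6\eta$\\
$B_3$&$(x^2+y^3,xy^2,y^4)$&$13$&$6$&$16\tau$&$56\tau$\\
$B_4$&$(x^2+y^3,xy^2,0)$&$14$&$7$&$8\tau+\eta$&$7\eta$\\
$B_5$&$(x^2,xy^2,y^4)$&$14$&$6$&$2\alpha+5\beta$&$8(\alpha+2\beta)$\\
$C_1$&$(x^2+y^2+z^2,xy,xz,yz)$&$12$&$6$&$5\tau$&$16\tau$\\
$C_2$&$(x^2,y^2,z^2,xy+xz)$&$13$&$6$&$5\tau$&$16\tau$\\
$C_3$&$(x^2+yz,xz,y^2,z^2)$&$14$&$6$&$5\tau$&$16\tau$\\
$C_4$&$(x^2-y^2+z^3,xy,xz,yz)$&$14$&$7$&$14\tau$&$50\tau$
\end{tabular}
\medskip
\caption{The local algebras with $c\leq14$. Here $k\geq0$ and $2\leq a\leq b$.}\label{tab:mather}
\end{table}

Each germ in the table is equivariant for a torus $\TT$, which also acts linearly on the prototype. Its character lattice is freely generated by the letters that occur in the following weights. The variables have weights $\alpha$ or $(\alpha,\beta)$ in the monomial cases, $(b\tau,a\tau)$ for $I_{a,b}$, $(3\tau,2\tau)$ for $B_3$ and $B_4$, $(\tau,\tau,\tau)$ for $C_1,C_2,C_3$, and $(3\tau,3\tau,2\tau)$ for $C_4$. A zero component has weight $\eta$. We write $\kappa$ for the sum of the weights of the target minus that of the source, $h$ for the sum of the weights of a homogeneous basis of $Q$, and
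\[\sigma=\delta\kappa-2h.\]

\begin{lemma}\label{lem:algebras}
Let $Q$ be an algebra of Table~\ref{tab:mather}.
\begin{enumerate}[(i)]
\item If $c(Q)\leq13$, then $Q$ is smoothable and unobstructed.
\item If $Q$ has embedding dimension at most two and $Q\neq\III_{2,2}$, then the identity component of $\Aut(Q)$ is solvable.
\end{enumerate}
\end{lemma}
\begin{proof}
In (i) we have $\delta\leq7$, so $Q$ is smoothable by \cite{CEVV}. In embedding dimension at most two there are no obstructions, by the Hilbert--Burch theorem. Three general quadrics in the ideal of $C_1$ or $C_2$ link it to a scheme of length two, which is unobstructed. Linkage preserves this property \cite{Buc}, because the embedded deformations of the link are smooth over those of each of the two linked schemes.

For (ii), the kernel of $\Aut(Q)\to\GL(\fm/\fm^2)$ is unipotent. In embedding dimension two, the image preserves the space of quadratic relations, which is proper and non-zero. Hence it does not contain $\mathrm{SL}_2$.
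\end{proof}

\subsection{Perverse sheaves}\label{sec:perverse}
We refer to \cite{BBD,Dim}. For a constructible complex $\cK$ on $V_1$, let $\varphi^j(\cK)$ be the $j$-th cohomology of the stalk at the origin of the vanishing cycles $\varphi_t\cK$. For small $t\neq0$, there is a long exact sequence
\[\cdots\to\mathcal H^j(\cK)_0\to H^j\big(V_0\times\{t\};\cK\big)\to\varphi^j(\cK)\to\cdots.\]
We use the following standard facts.
\begin{enumerate}[label=(P\arabic*)]
\item If $i$ is the inclusion of a closed submanifold of codimension $r$, then $i^*[-r]$ is left $t$-exact.
\item The functor $\varphi_t[-1]$ is $t$-exact. In particular, a sheaf whose support has dimension at most $e+1$ has $\varphi^j=0$ for $j>e$.
\item If $\cM$ is perverse and its support has dimension at most $d$, then $\mathcal H^j(\cM)=0$ for $j<-d$, and $\mathcal H^{-d}(\cM)$ has no non-zero local sections with support of dimension less than $d$.
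\end{enumerate}

\section{Vanishing cycles of multiple point spaces}\label{sec:vanishing}

In this section $f$ is unstable, $n\leq14$, and $F$ is an origin-preserving unfolding such that the germs of $f_t$ at $S$ have constant image Milnor number.

\begin{proposition}\label{prop:good}
The unfolding $F$ is good and $X_t$ is contractible.
\end{proposition}
\begin{proof}
Removing branches from a multigerm does not increase $\mu_I$: translate them away from the origin and use Theorem~\ref{thm:known}(i). Hence, if $g$ and $g'$ are the germs of $f_t$ at $f_t^{-1}(0)$ and $S$,
\[\mu_I(f)=\mu_I(g')\leq\mu_I(g)=\mu_I(f)-\beta_n(X_t)-\sum_{y\neq0}\mu_I(f_t;y).\]
By Theorem~\ref{thm:known}, $X_t$ is contractible and $f_t$ is stable away from the origin. It remains to show that $g=g'$.

Otherwise, translate one of the additional branches so that it passes through the origin at an immersive point. We obtain an $\mathscr A$-finite multigerm, formed by $g'$ and a smooth hypersurface $\{p=0\}$, with image Milnor number at most $\mu_I(g)=\mu_I(g')$. Let $X'$ be the image of $g'$. For small $s\neq0$, the union $X'\cup\{p=s\}$ is contractible by Theorem~\ref{thm:known}(i), so $X'\cap\{p=s\}$ is acyclic.

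The function $p$ has at most an isolated stratified critical point on $X'$. Thus the dimension of its vanishing cycles is the intersection number of the graph of $dp$ with the characteristic cycle of the perverse sheaf $\QQ_{X'}[n]$. This number is zero, so $T_0^*\CC^{n+1}$ occurs neither in that cycle nor in the cycle of the perverse quotient $g'_*\QQ[n]$. Therefore, for a generic linear form $\ell$, the set $X'\cap\{\ell=s\}$ is acyclic and $\ell\circ g'$ is a submersion.

If $n=1$, this says that $g'$ is one smooth branch. If $n>1$, it says that $g'$ is a stabilisation of a germ $(\CC^{n-1},S)\to(\CC^n,0)$ with $\mu_I=0$, which is stable by Theorem~\ref{thm:known}(ii). In both cases $g'$ is stable, contradicting $\mu_I(g')=\mu_I(f)>0$.
\end{proof}

Let $D^k_\circ\subset U_1^k$ be the space of $k$-tuples of \textsl{distinct} points with the same image, and let $\epsilon:D^k_\circ\to V_1$ send a tuple to that image. The first part of the next proof is the Image-Computing Spectral Sequence of Goryunov and Mond \cite{GM}, with a depth estimate as in Houston \cite{Hou97}. We then pass from alternating to ordinary cohomology through Euler characteristics, a technique used for real perturbations in \cite[Section 4]{BG}.

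\begin{lemma}\label{lem:conf}
For any field $\Bbbk$ and $1\leq k\leq n+1$, the sheaf $\cC^k=\epsilon_!\Bbbk_{D^k_\circ}$ satisfies $\varphi_t\cC^k=0$.
\end{lemma}
\begin{proof}
Put $\cF=F_*\Bbbk$, so $\cF[n+1]$ is perverse. Applying (P1) to the diagonal of $V_1^k$, we get $\cF^{\otimes k}\in\pD^{\geq n+2-k}$. This sheaf is the direct image of the constant sheaf of the $k$-fold fiber product of $F$. Hence it contains $\cC^k$, and the quotient is an iterated extension of sheaves $\cC^j$ with $j<k$. By induction, $\cC^k\in\pD^{\geq n+2-k}$. Its support has dimension at most $n+2-k$, so $\cC^k[n+2-k]$ is perverse.

The unfolding $F$ is trivial near every point of $X_0\setminus\{0\}$. Thus $\varphi_t\cC^k$ is supported at the origin and, by (P2), concentrated in degree $n+1-k$.

Take now $\Bbbk=\QQ$. The same is true for the alternating summand $\bigwedge^k\cF$ of $\cC^k$. For $k>n+1$, the sheaf $\bigwedge^k\cF$ is a constant sheaf on the axis, since $F$ is good, so it has no vanishing cycles. The exterior product with $1\in\cF$ gives a resolution
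\[0\to\QQ_X\to\cF\to\textstyle\bigwedge^2\cF\to\cdots,\]
and a spectral sequence with $E_1^{k-1,j}=\varphi^j(\bigwedge^k\cF)$ that converges to $\varphi^*(\QQ_X)=0$. Its non-zero entries all have total degree $n$, so there are none.

Finally, for any field, the dimension of each stalk of $\cC^k$ is $k!$ times that of $\bigwedge^kF_*\QQ$. Hence $\varphi_t\cC^k$ has Euler characteristic zero and, being concentrated in one degree, it vanishes.
\end{proof}

Let $E^k\subset D^k_\circ$ be the open set of tuples whose image $y$ is off the axis and has $\delta(y)=k$. Working modulo two allows us to twist the coefficients by a sign.

\begin{proposition}\label{prop:vanishing}
Let $1\leq k\leq n+1$, and let $L$ be a local system of free $\ZZ$-modules of finite rank on $E^k$ such that $L/2L$ is an iterated extension of constant sheaves. Then
\[\varphi^{n+1-k}\big(\epsilon_!L\otimes\CC\big)=0.\]
\end{proposition}
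\begin{proof}
Put $e=n+1-k$ and, for a locally closed $W\subset D^k_\circ$, write $\varphi^j(W)$ for $\varphi^j(\epsilon_!(\mathbb F_2)_W)$. We prove that $\varphi^e(E^k)=0$ by induction on $e$. For $e=0$, the equality $\varphi^0(\cC^{n+1})=0$ says that every point of $D^{n+1}_\circ$ lies over the axis, so $E^{n+1}$ is empty.

Let $e>0$ and $W=D^k_\circ\setminus E^k$. Forgetting the last point identifies $E^{k+1}$ with an open subset of $W$, whose complement we call $W'$. We have exact sequences
\[\varphi^{e-1}(W)\to\varphi^e(E^k)\to\varphi^e(D^k_\circ),\qquad
\varphi^{e-1}(E^{k+1})\to\varphi^{e-1}(W)\to\varphi^{e-1}(W').\]
By Lemma~\ref{lem:conf} and induction, it suffices to see that $\varphi^{e-1}(W')=0$. The codimension of a type is at least $\delta$, with equality only for reduced algebras. Hence $W'$ lies over the axis and over strata of codimension at least $k+2$. If $e\geq2$, then $\dim W'\leq e-1$ and we use (P2). If $e=1$, then $W'$ is a disjoint union of copies of the axis and has no vanishing cycles.

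It follows that $\varphi^e(\epsilon_!L/2L)=0$. So multiplication by $2$ is surjective on the finitely generated group $\varphi^e(\epsilon_!L)$, which is therefore finite.
\end{proof}

\section{Sheaves supported on stable types}\label{sec:sheaves}

Let $\Phi:U\to V$ be as in Section~\ref{sec:stable}, and assume that its image $\mathcal X$ has a global reduced equation. On the locally closed set $N_k=\{\delta=k\}$, with its reduced structure, $\Phi_*\OO_U$ restricts to a bundle of algebras $\cA$ of rank $k$. We write $\omega_\Phi$ for the relative canonical bundle and $\Nm$ for the norm of an invertible $\cA$-module.

\begin{lemma}\label{lem:det}
There is a canonical isomorphism $\OO(\mathcal X)|_{N_k}\cong(\det\cA)^{\otimes2}\otimes\Nm(\omega_\Phi)$.
\end{lemma}
\begin{proof}
The module $\Phi_*\OO_U$ is Cohen--Macaulay of codimension one and has rank one along $\mathcal X$. Locally it has a free resolution $0\to R_1\to R_0\to\Phi_*\OO_U\to0$, and canonically $\det R_0\otimes(\det R_1)^{-1}=\OO(\mathcal X)$. On $N_k$, the map $R_1\to R_0$ has constant rank and cokernel $\cA$. The dual of its kernel is the restriction of $\mathcal{E}xt^1(\Phi_*\OO_U,\OO_V)=\Phi_*\omega_\Phi$, whose determinant is $\det\cA\otimes\Nm(\omega_\Phi)$.
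\end{proof}

Thus an equation of $\mathcal X$ and volume forms on $U$ and $V$ give a nowhere vanishing section $\rho$ of $(\det\cA)^{\otimes2}$. We use it in two ways.

\begin{definition}
The function $\Delta:N_k\to\CC$ is the discriminant of the trace form of $\cA$, evaluated at $\rho$. The local system $\cE$ on $N_k$ is the sign local system of the double cover formed by the square roots of $\rho$ in $\det\cA$.
\end{definition}

The function $\Delta$ is non-zero exactly where the type is reduced. Let $\cL_m$ be the local system on $\CC^*$ with fiber $\CC[s]/(s^m)$ and monodromy $e^{2\pi is}$. It has an integral form with unipotent monodromy.

The next lemma combines the induced equivariant $\cD$-modules (see \cite{LW}), the Koszul argument of Calder\'on-Moreno \cite{Cal}, and the deformation in $s$ of Beilinson \cite{Bei}.

\begin{lemma}\label{lem:dmod}
Let a connected linear algebraic group $G$ act with finitely many orbits on a smooth quasi-affine variety $\fB$, and let $\theta$ be a semi-invariant function with character $\chi$. Assume that:
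\begin{enumerate}[(i)]
\item $\fB_0=\{\theta\neq0\}$ is a dense orbit with finite stabilizers, and
\item the stabilizer of any other point contains a subgroup $\CC^*$ on which $\chi$ is non-trivial.
\end{enumerate}
Let $\pi:G\to\fB_0$ be an orbit map and $j:\fB_0\to\fB$ the inclusion. Then any equivariant perverse sheaf on $\fB$, with $s$ acting as zero, is a $\CC[s]$-linear subquotient of
\[j_!\big(\pi_*\CC\otimes\theta^*\cL_m\big)^{\oplus l}[\dim\fB]\]
for some $l$ and $m$.
\end{lemma}
\begin{proof}
Put $J=j_*(\pi_*\OO_G[s]\theta^s)^{\oplus l}$. By the Riemann--Hilbert correspondence and duality \cite{HTT}, it suffices to show that any equivariant coherent $\cD$-module $M$ is a subquotient of the $\cD[s]$-module $J/s^mJ$, for some $l$ and $m$.

Choose a finite-dimensional $G$-module $M_0$ of global sections that generates $M$. For $\xi\in\fg=\operatorname{Lie}G$, let $\xi_\fB$ be the induced vector field, so $\xi_\fB\theta=d\chi(\xi)\theta$. Let $P$ be the quotient of $\cD[s]\otimes M_0$ by the relations
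\[\xi_\fB\otimes v=1\otimes\xi v+s\,d\chi(\xi)\otimes v.\]
Then $M$ is a quotient of $P/sP$.

We show first that $P$ has no $\CC[s]$-torsion. The symbols of the fields $\xi_\fB$ vanish simultaneously on the union of the conormal bundles of the orbits. This set has codimension $\dim\fB=\dim\fg$ in $T^*\fB$, so a basis of $\fg$ gives a regular sequence. Now $P$ is the last homology of the Chevalley--Eilenberg complex $\cD[s]\otimes\bigwedge^\bullet\fg\otimes M_0$. For the order filtration, with $s$ in degree zero, the graded complex is the Koszul complex of that sequence. Hence $\operatorname{gr}P=\OO_\Lambda[s]\otimes M_0$, where $\Lambda$ is the zero scheme of the symbols, and the claim follows.

On $\fB_0$, the module $P$ is the product of $\OO[s]\theta^s$ and an equivariant connection of rank $l=\dim M_0$. This connection becomes trivial on $G$, so it is a summand of $(\pi_*\OO_G)^{\oplus l}$. We get a map $P\to J$, whose kernel $K$ consists of the sections supported on $\fB\setminus\fB_0$.

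We claim that $K=0$. The group $G$ acts on $P$ and preserves $K$, and the derivative of this action is $\xi_\fB-s\,d\chi(\xi)$. Suppose that $O$ is an orbit that is open in the support of $K$. By Kashiwara's equivalence, $K$ comes near $O$ from a non-zero $\cD_O[s]$-module $K'$ with the same structure. As a $G$-equivariant quasi-coherent sheaf, $K'$ is associated with its fiber at a point $b\in O$. Let $\xi$ generate the subgroup of (ii) at $b$. The field $\xi_O$ vanishes at $b$, so it acts as zero on that fiber. Hence the subspace of weight $w\in\ZZ$ is killed by the non-zero polynomial $w+s\,d\chi(\xi)$. So $K'$ is torsion, a contradiction.

Finally, localize at the ideal $(s)$ of $\CC[s]$. Then $J$ is coherent by the existence of Bernstein--Sato polynomials, so the $s$-power torsion of $J/P$ is killed by some $s^{m-1}$. Therefore $P\cap s^mJ\subset sP$, and $P/sP$ is a subquotient of $J/s^mJ$.
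\end{proof}

Fix $k\geq1$. Let $\Omega\subset V$ be the Zariski open set of points with $\delta\leq k$ whose type has codimension at most $14$. Let $\epsilon:E^k(\Phi)\to V$ be the $k!$-sheeted cover of $\{\Delta\neq0\}\subset N_k$ given by the orderings of the preimages. For $a\in\{0,1\}$, put
\begin{equation}\label{eq:K}
\cK_a=\epsilon_!\,\epsilon^*\big(\cE^{\otimes a}\otimes\Delta^*\cL_m\big)^{\oplus l}[N+1-k].
\end{equation}

\begin{proposition}\label{prop:subquotient}
Let $j:Z^\circ\to\Omega$ be the inclusion of a stratum of dimension $d$ on which $\delta=k$. Then $\cK_a|_\Omega$ is perverse and, for suitable $l$ and $m$, it has the subquotient
\[\pH^0\big(j_!\,\cE^{\otimes a}|_{Z^\circ}[d]\big).\]
\end{proposition}
\begin{proof}
Let $\fB_k$ be the affine scheme of commutative, associative and unital algebra structures $A_b$ on $\CC^k$, with its action of $\GL_k$. Let $\widetilde N$ be the space of triples $(b,\psi,y)$, where $y\in\Omega$ and $\psi:\Spec A_b\to U$ is an embedding such that $\Phi\circ\psi$ is the constant map $y$. Since $\delta(y)\leq k$, the map $\psi$ is an isomorphism onto the fiber of $y$.

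We regard $\psi$ as an element of $A_b^N$, subject to the equation $\Phi(\psi)-y=0$ in $A_b^{N+1}$. The differential of this equation with respect to $(\psi,y)$ is surjective, by the infinitesimal stability of $\Phi$ at $y$. Hence the projection $p:\widetilde N\to\fB_k$ is smooth.

Its image $\fB$ is open and consists of finitely many orbits. By Lemma~\ref{lem:algebras}(i), $\fB$ is smooth and the orbit of the reduced algebra is dense. Let $\theta$ be the discriminant of the trace form. A non-reduced algebra in $\fB$ has a non-trivial grading with non-negative weights, so the hypotheses of Lemma~\ref{lem:dmod} hold. Moreover, $\widetilde N$ is smooth, so it is the frame bundle $q:\widetilde N\to N_k\cap\Omega$ of $\cA$, and $N_k\cap\Omega$ is a closed submanifold of $\Omega$. In particular, $\cK_a|_\Omega$ is perverse.

Apply Lemma~\ref{lem:dmod} to $\pH^0$ of the extension by zero of the constant perverse sheaf on the orbit that corresponds to $Z^\circ$, and pull back by $p$. We have $\Delta\circ q=u\cdot(\theta\circ p)$ for a unit $u$. Tensoring over $\CC[s]/(s^m)$ with $u^*\cL_m$ is exact, turns $p^*\theta^*\cL_m$ into $q^*\Delta^*\cL_m$, and does not change the objects killed by $s$. Since $q$ is smooth with connected fibers, the shifted pull-back by $q$ is fully faithful on perverse sheaves and its image is closed under subquotients \cite[4.2.5, 4.2.6]{BBD}.

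This proves the case $a=0$ for the union of all the strata with the type of $Z^\circ$, and we take the summand given by $Z^\circ$. For $a=1$, tensor with $\cE$.
\end{proof}

\section{The boundary of a stratum}\label{sec:boundary}

We keep the stable map $\Phi$. In this section, $Z^\circ$ is a stratum of codimension at most $13$ whose closure $Z$ is \textsl{smooth}, and $\partial Z=Z\setminus Z^\circ$. In the coordinates \eqref{eq:product} at any of its points, $Z$ is the product of $\CC^a$ and smooth closures of strata of the prototypes. At a general point of a component of $\partial Z$, exactly one of these factors has a boundary.

\subsection{Codimension of the boundary}

\begin{theorem}\label{thm:purity}
Every irreducible component of $\partial Z$ has codimension one in $Z$.
\end{theorem}

Suppose that a component $Y$ has codimension $e\geq2$, and let $q$ be a general point of $Y$. We pass to the factor that has a boundary. Thus we assume that $\Phi$ is a prototype with origin $q$, that $\partial Z=Y$ is smooth, and that $Z^\circ$ has the homotopy type of $S^{2e-1}$. Let $Q$ be the type of $Z^\circ$. It is not the zero algebra, for otherwise $\partial Z$ would be the image of $\Phi$. The following four lemmas give a contradiction.

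\begin{lemma}
The algebra $Q$ is local.
\end{lemma}
\begin{proof}
Let $Q_1,\dots,Q_r$ be its local factors and $d=\dim Z$. Since $Z^\circ$ is simply connected, the preimages define sections $x_1,\dots,x_r$ of $\Phi$ over $Z^\circ$, and they extend to $Z$. Let $\Sigma_i$ be the irreducible component, containing $x_i(Z)$, of the closure of the set of points of $U$ with algebra $Q_i$. Consider the germ
\[W=\big\{(z_1,\dots,z_r)\in\Sigma_1\times\dots\times\Sigma_r:\Phi(z_1)=\dots=\Phi(z_r)\big\}.\]
It is defined by $(r-1)(N+1)$ equations in an irreducible germ of dimension $d+(r-1)(N+1)$. By Grothendieck's connectedness theorem \cite[XIII, 2.1]{SGA}, it cannot be disconnected by removing an analytic subset of dimension less than $d-1$.

By stability, $W$ is smooth of dimension $d$ along $(x_1,\dots,x_r)(Z^\circ)$. Hence $(x_1,\dots,x_r)(Z)$ is a component of $W$ that meets the others in dimension at most $d-2$, so it is all of $W$. However, if $r\geq2$, the subset $\{z_1=z_2\}$ of $W$ is non-empty, because $q$ has only one preimage. It is defined by $N+(r-2)(N+1)$ equations, so it has dimension at least $d+1$. Therefore $r=1$.
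\end{proof}

From now on, $x:Z\to U$ is the only section, and $c(Q)\leq12$.

\begin{lemma}
The algebra $Q$ is not $A_0$, $\III_{2,2}$ or $C_1$.
\end{lemma}
\begin{proof}
If $Q=A_0$, then $x$ is an isomorphism and $\Phi$ is an embedding, so $\partial Z$ is empty. The other two algebras are the generic ones of corank $\nu=2$ and $\nu=3$. Hence $x(Z)$ is a smooth component of the set of points of corank at least $\nu$. This set is a transverse preimage of a generic determinantal variety, so it is locally irreducible and singular where the corank exceeds $\nu$. Thus the corank is $\nu$ on all of $x(Z)$.

The second intrinsic derivative along $x(Z)$ gives $\nu+1$ quadrics in $\nu$ variables. The algebra is $Q$ exactly when a polynomial in their coefficients is non-zero: their determinant if $\nu=2$, and the discriminant of the apolar pencil of conics, written in Pl\"ucker coordinates, if $\nu=3$. So $Y$ is a hypersurface of $Z$, a contradiction.
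\end{proof}

Let $\mathscr K$ be the contact group acting on jets of sufficiently high order, $g$ a jet with algebra $Q$, and $H\subset\mathscr K$ its stabilizer. The jets of $\Phi$ along $x$ define a map $\gamma$ on $Z$ with $\gamma^{-1}(\mathscr Kg)=Z^\circ$. We obtain a holomorphic principal $H$-bundle
\[\mathscr P=\big\{(u,w)\in Z^\circ\times\mathscr K:\gamma(u)=wg\big\}.\]
Let $H_1$ be the kernel of the split surjection $H\to\GL(\im dg)$.

Any connected semisimple subgroup of $H$ acts trivially on $\ker dg$, on $\coker dg$ and on the normal space to the orbit. Indeed, after conjugation it acts linearly in source and target. It acts trivially on $Q$ by Lemma~\ref{lem:algebras}(ii), hence on $\ker dg$. The germ of rank zero $\ker dg\to\coker dg$ obtained from $g$ can be taken equivariant and it is finite, so the invariants have codimension at most one in $\coker dg$. Hence the action on $\coker dg$ is trivial, and the normal space is a quotient of $\fm_Q\otimes\coker dg$.

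Consequently, the identity component $H^0$ acts on the normal space through a solvable group, and $H_1^0$ is solvable.

\begin{lemma}
We have $e=2$.
\end{lemma}
\begin{proof}
If $e\geq3$, we may take $Z$ to be a polydisc and $Y$ linear. Then $H^1(Z^\circ,\OO)=0$ and $Z^\circ$ is $2$-connected. So a holomorphic principal bundle on $Z^\circ$ is trivial whenever its group is linear algebraic with solvable identity component.

By transversality, the normal bundle $\cN$ of $x(Z^\circ)$ in $U$ is associated with $\mathscr P$ and the normal space to the orbit. Its subbundle $\ker d\Phi$ corresponds to an $H$-submodule, so $\cN/\ker d\Phi$ is trivial. The bundle $\im d\Phi$ is an extension of this one by $TZ^\circ$, so it is trivial too. Hence $\mathscr P$ reduces to $H_1$, and it is trivial. A section is a holomorphic map $w:Z^\circ\to\mathscr K$ with $\gamma=wg$. As $\mathscr K$ is affine, $w$ extends to $Z$. Then $\gamma(q)\in\mathscr Kg$, a contradiction.
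\end{proof}

The last step compares weights of symmetries, as in Rim\'anyi's restriction method \cite{Rim01}.

\begin{lemma}
We have $e\neq2$.
\end{lemma}
\begin{proof}
If $e=2$, the original component $Y$ has codimension at most $15$ in the target, so it is a stratum near its general point, with algebras in Table~\ref{tab:mather}. Thus $\Phi$ is the prototype of an algebra $Q'$ of the table with $c(Q')=c(Q)+2$, the germ $Z$ is a surface, and $Y=\{q\}$.

The compact part of the torus $\TT$ of $Q'$ acts on $Z^\circ\simeq S^3$ and on $\mathscr P$. The Borel construction of $Z^\circ$ is simply connected, and its second integral cohomology is the character lattice of $\TT$. Hence $\mathscr P$ reduces to $H^0$ on it, and the classes of the associated line bundles define a homomorphism $\lambda$ from the characters of $H^0$ to those of $\TT$.

The expressions $\kappa$, $h$ and $\sigma$ define characters of $H$, through its actions on the cotangent spaces of source and target and on $Q$. Clearly $\lambda(\kappa)=\kappa(Q')$. By Lemma~\ref{lem:det}, the line bundle of $\sigma$ is $\OO(-\mathcal X)$. By the same lemma at $q$, the weight of $\OO(-\mathcal X)$ is $\sigma(Q')$. So $\lambda(\sigma)=\sigma(Q')$.

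The reductive quotient of $H^0$ is the product of $\GL(\im dg)$ and a torus, and $\kappa,\sigma$ are trivial on the first factor. For the monomial germs, that torus is the one of Table~\ref{tab:mather}, so the formulas there are identities between characters of $H^0$. For $I_{a,b}$, the identity $\sigma=\delta\eta$ holds for any torus, since $2h$ is $\delta$ times the weight $\kappa-\eta$ of the socle. Let $m(Q)$ be the largest integer that divides $\sigma(Q)$ in Table~\ref{tab:mather}. Applying $\lambda$, we find that
\begin{enumerate}[(a)]
\item $m(Q)$ divides $m(Q')$;
\item if $Q=A_k$, then $k(k+1)$ divides $(k+1)\kappa(Q')-\sigma(Q')$;
\item if $Q=\III_{a,b}$, then $b(b-a)$ divides $b\kappa(Q')-\sigma(Q')$.
\end{enumerate}

\begin{table}[ht]
\begin{tabular}{r|l||r|l}
$c$&$Q\ (m)$&$c$&$Q\ (m)$\\\hline
$2$&$A_1\,(2)$&$7$&$I_{2,2}\,(4)$\\
$4$&$A_2\,(3)$&$9$&$I_{2,3}\,(5)$\\
$6$&$A_3\,(4)$, $\III_{2,2}\,(4)$&$11$&$I_{2,4}\,(6)$, $I_{3,3}\,(6)$, $B_1\,(6)$\\
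$8$&$A_4\,(5)$, $\III_{2,3}\,(6)$&$13$&$I_{2,5}\,(7)$, $I_{3,4}\,(7)$,\\
$10$&$A_5\,(6)$, $\III_{2,4}\,(8)$, $\III_{3,3}\,(9)$&&$B_3\,(56)$, $C_2\,(16)$\\
$12$&$A_6\,(7)$, $\III_{2,5}\,(10)$, $\III_{3,4}\,(12)$,&&\\
&$B_2\,(6)$, $C_1\,(16)$&&\\
$14$&$A_7\,(8)$, $\III_{2,6}\,(12)$, $\III_{3,5}\,(15)$, $\III_{4,4}\,(16)$,&&\\
&$B_4\,(7)$, $B_5\,(8)$, $C_3\,(16)$, $C_4\,(50)$&&
\end{tabular}
\medskip
\caption{The numbers $m(Q)$, by codimension.}\label{tab:m}
\end{table}

Recall that $Q\neq A_0,\III_{2,2},C_1$. By Table~\ref{tab:m}, condition (a) leaves eight pairs $(Q,Q')$. The pairs
\[(\III_{2,3},A_5),\quad(\III_{3,4},\III_{2,6}),\quad(B_2,\III_{2,6})\]
contradict the upper semicontinuity of $\dim Q/\fm^3$. For $(A_5,\III_{3,4})$ and $(A_5,B_2)$, condition (b) says that $30$ divides $6\alpha+12\beta$. For $(A_6,B_4)$, it says that $42$ divides $56\tau$. For $(\III_{2,4},C_1)$ and $(\III_{2,5},C_4)$, condition (c) says that $8$ divides $4\tau$ and that $15$ divides $20\tau$, respectively. All of these are false.
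\end{proof}

This proves Theorem~\ref{thm:purity}.

\subsection{Monodromy around the boundary}

\begin{proposition}\label{prop:monodromy}
If $\delta$ is larger at a general point of some component of $\partial Z$ than on $Z^\circ$, then $\cE|_{Z^\circ}$ is not constant.
\end{proposition}
\begin{proof}
Use the coordinates \eqref{eq:product} at that point. By Theorem~\ref{thm:purity}, the factor of $Z$ with a boundary is a curve in the prototype of a local algebra $Q'$ with $c(Q')\leq13$. Away from the origin, this curve has a type $Q''$ of codimension $c(Q')$, with $\delta(Q'')<\delta(Q')$. We claim that $\delta(Q'')=\delta(Q')-1$ and that $\kappa(Q')$ is not divisible by $2$.

If $Q'=A_k$, all the factors of $Q''$ are of the form $A_j$. A non-zero $Q''$ would have codimension at most $2\delta(Q'')-1<2k$. So $Q''=0$ and $k=0$, and the claim holds.

For the other algebras, observe that the largest codimension of a type with $\delta=1,2,3,4,5$ is, respectively,
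\[1,\ 3,\ 7,\ 9,\ 12.\]
For $\delta(Q')=3,4,5,6,7$ we have, respectively, $c(Q')\geq6,7,9,11,13$. Hence $\delta(Q'')=\delta(Q')-1$. The algebras with $c\leq13$ and even $\kappa$ are $\III_{2,2}$, $\III_{2,4}$, $B_1$ and $B_3$. They have $c=6,10,11,13$, while the corresponding bounds for $Q''$ are $3,9,9,12$. This proves the claim.

Choose a circle in the torus of $Q'$ on which $\kappa$ is odd, acting trivially on the other factors of the target. Near our point, we may define $\rho$ with a homogeneous equation and the standard volume forms. Indeed, this multiplies $\rho$ by a unit that has a square root, so it does not change $\cE$. The section $\rho$ is now homogeneous of weight
\[\delta(Q'')\kappa(Q')-\sigma(Q')=2h(Q')-\kappa(Q'),\]
which is odd. Since the circle acts on $\det\cA$, the two square roots of $\rho$ are exchanged along an orbit in $Z^\circ$.
\end{proof}

\section{Excellent unfoldings}\label{sec:main}

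\begin{theorem}\label{main}
Let $f:(\CC^n,S)\to(\CC^{n+1},0)$ be an unstable $\mathscr A$-finite germ of any corank, with $n\leq12$. Then every origin-preserving one-parameter unfolding of $f$ with constant image Milnor number is excellent.
\end{theorem}

Such an unfolding $F$ is good, by Proposition~\ref{prop:good}. Suppose that it is not excellent. Then there is an irreducible curve germ $\Gamma\subset X$ through the origin, different from the axis, whose other points are $0$-stable singularities of the maps $f_t$, all of the same type. Let $k\leq n+1$ be the value of $\delta$ at these points.

Extend $F$ to a stable unfolding $\Phi:U\to V=V_0\times D$, where $D\subset\CC^d$ has $T$ as its first axis. Let $Z$ be the irreducible component, containing $\Gamma$, of the closure of the set of points of that type. It has dimension $d$ and meets $V_0\times\{0\}$ only at the origin, so it is finite over $D$. We choose representatives such that its points of that type form one stratum $Z^\circ$. Let $\cP_a=\pH^0(\cK_a)$, with $\cK_a$ as in \eqref{eq:K}.

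\begin{lemma}\label{lem:constant}
Let $\cM$ be a subquotient of $\cP_a$, supported on $Z$, whose restriction to $Z^\circ$ is $L[d]$ for a local system $L\neq0$. Assume that $\cM$ has no non-zero quotient supported on $\partial Z$. Then $Z\to D$ is an isomorphism and $\cM[-d]$ is a constant sheaf on $Z$.
\end{lemma}
\begin{proof}
Let $i:V_1\to V$ be the inclusion and $i^\dagger=i^*[1-d]$, which is left $t$-exact by (P1). Near a point of $V_1$ off the axis, $\Phi$ is a trivial unfolding of a stable germ. There, $\cK_a$ and the subquotients of $\cP_a$ are constructible for a product stratification, so $i^\dagger$ is $t$-exact on them.

Let $\cK'$ be the extension by zero of the restriction of $i^\dagger\cK_a$ to the complement of the axis. It has the form $(\epsilon_!L'\otimes\CC)[n+2-k]$, with $L'$ as in Proposition~\ref{prop:vanishing}. Its vanishing cycles are supported at the origin, so that proposition and (P2) give
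\[\varphi_t\,\pH^0(\cK')=0.\]

Write $\cM$ as a subobject of a quotient $\cP'$ of $\cP_a$. Then $\pH^0i^\dagger\cM\subset\pH^0i^\dagger\cP'$. Since $\cK_a\in\pD^{\leq0}$, there are maps $\cK'\to i^\dagger\cK_a\to i^\dagger\cP'$. Let $\mathcal I\subset\pH^0i^\dagger\cP'$ be the image of $\pH^0(\cK')$. Then $\varphi_t\mathcal I=0$, and the quotient by $\mathcal I$ is supported on the axis.

The set $\Gamma\setminus\{0\}$ is open in the curve $Z\cap V_1$. So the extension by zero of $L[1]$ from $\Gamma\setminus\{0\}$ maps to $\pH^0i^\dagger\cM$; let $\cN$ be the image. It has no quotient supported on the axis, so $\cN\subset\mathcal I$ and $\varphi_t\cN=0$. Hence, for small $t\neq0$, restriction gives an isomorphism
\[\mathcal H^{-1}(\cN)_0\cong\bigoplus_{y\in\Gamma\cap X_t}L_y.\]
On the other hand, by (P3),
\[\mathcal H^{-1}(\cN)_0\subset\mathcal H^{-1}(\pH^0i^\dagger\cM)_0=\mathcal H^{-1}(i^\dagger\cM)_0=\mathcal H^{-d}(\cM)_0.\]

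Fix $y\in\Gamma\cap X_t$. We have shown that any non-zero vector of $L_y$ extends to a section of $\mathcal H^{-d}(\cM)$ on $Z$ whose germs at the other points of $Z\cap X_t$ are zero. This section does not vanish anywhere on the connected set $Z^\circ$, so its support is all of $Z$. Therefore $Z\cap X_t=\{y\}$, and $L$ is constant.

The finite map $Z\to D$ is a local isomorphism at $y$, because $f_t$ is stable there. Hence it has degree one, and it is an isomorphism. The sections above define a map from a constant perverse sheaf on $Z$ to $\cM$ that is an isomorphism on $Z^\circ$. It is injective because $Z$ is smooth, and surjective by the hypothesis on $\cM$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
The stratum $Z^\circ$ has codimension $n+1\leq13$. For $a=0,1$, let $\cM_a$ be the intermediate extension, from $\Omega$ to $V$, of $\pH^0(j_!\,\cE^{\otimes a}|_{Z^\circ}[d])$. By Proposition~\ref{prop:subquotient}, it is a subquotient of $\cP_a$ for suitable $l$ and $m$. It has no non-zero quotient supported on $\partial Z$. By Lemma~\ref{lem:constant}, $Z$ is smooth and both $\cM_0$ and $\cM_1$ are constant.

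Suppose that $\partial Z$ has a component $Y$. By Theorem~\ref{thm:purity}, it is a hypersurface of $Z$, so its general point has a type of codimension $n+2\leq14$. If $\delta=k$ at that point, then it lies in $\Omega$ and the stalk of $\cM_0$ there is zero, so $\cM_0$ is not constant. If $\delta>k$, then $\cM_1$ is not constant, by Proposition~\ref{prop:monodromy}.

Hence $\partial Z$ is empty. Then $Z$ is the isosingular locus of $\Phi$ at the origin, and it is transverse to $V_0\times\{0\}$. This implies that $f$ is stable (see \cite[Chapter 7]{MN}), a contradiction.
\end{proof}

\begin{remark}
The germ must be unstable for a trivial reason. The germs at the origin of $f_t(x,y)=(x,y^2+2ty,xy+tx)$ are all stable, and the cross-cap of $f_0$ leaves the origin.
\end{remark}

\section{Zero-stable invariants and the remaining dimensions}\label{sec:last}

For a type $Q$ of codimension $n+1$, let $\#Q(f)$ be the number of points of type $Q$ in a stable perturbation of $f$. These are the \textsl{$0$-stable invariants} of $f$. For $n\geq6$, some of them count singularities of corank at least two.

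\begin{corollary}
In the conditions of Theorem~\ref{main}, every $0$-stable invariant of the germs $f_t$ is constant.
\end{corollary}
\begin{proof}
A stable perturbation of the map $f_t$ is also a stable perturbation of $f$. Hence $\#Q(f)$ is the sum of the numbers $\#Q$ of the germs of $f_t$ at the points of $X_t$. By Theorem~\ref{main}, only the germ at $S$ contributes.
\end{proof}

For $n=13$, the arguments of Section~\ref{sec:boundary} would need algebras of codimension $15$, which are beyond Table~\ref{tab:mather}. For $n=14$ a different argument is necessary.

\begin{example}\label{ex:14}
The prototype of $(x^2,xy,y^2,z^2)$ has a target of dimension $17$. It contains a plane $Z$, with coordinates $(u,v)$, whose fibers are given by
\[(x^2,\ xy,\ y^2,\ z^2+ux+vy).\]
For $(u,v)\neq(0,0)$ this algebra is $B_5$, whose strata have codimension $15$. Hence $Z$ is a smooth branch of the closure of a stratum, and its boundary is one point. So Theorem~\ref{thm:purity} is false in codimension $15$. We do not know whether a point of type $B_5$ can leave the origin in a family of germs from $\CC^{14}$ to $\CC^{15}$ with constant and positive image Milnor number.
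\end{example}

\end{document}
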